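\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newcommand{\Prune}{\texttt{prune}}

\title{\textbf{A Short Proof of the Space and Time Bounds\\ for the Critical Simplex Diagram}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filtered simplicial complex is determined by its critical simplices, those that enter the filtration strictly before each of their proper cofaces. Boissonnat and Karthik [TALG '18] store these simplices in the Critical Simplex Diagram (CSD). For a $d$-dimensional complex with $\kappa$ critical simplices, they showed that CSD has size $\Ot(\kappa d)$ and supports the basic operations in time $\Ot((\kappa d)^2)$.

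In this paper, we give a short proof of their theorem. All queries are read off from two formulas, and all updates are reduced to one routine, which discards the redundant entries of a list. Inserting a simplex takes one call to this routine. Removing a simplex takes at most $d+2$ calls, on lists of length at most $\kappa$.
\end{abstract}

\section{Introduction}

Filtrations of simplicial complexes are the input to persistent homology \cite{EH10}, and their size is often what limits a computation. The Simplex Tree of Boissonnat and Maria \cite{BM14} keeps a node for every simplex. It can therefore hold a filtration, but a single $d$-simplex already costs it exponentially many nodes. The skeleton-blocker structure of Attali et al.\ \cite{ALS12} and the Simplex Array List of Boissonnat et al.\ \cite{BKT17} can be far smaller, but they are designed for complexes without a filtration. Boissonnat and Karthik \cite{BK18} obtained a compact structure for filtrations, the Critical Simplex Diagram (CSD), by storing just the critical simplices.

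The delicate part of their analysis is to keep track of which simplices are critical, and which are maximal, when the complex changes. They do so operation by operation. Their insertion branches on whether the new simplex is maximal, and then on the fate of each face it displaces. Their removal has separate steps for the maximal cofaces, for the other critical cofaces, and for the simplex itself, and it queries the diagram while modifying it. Elementary collapse has a further procedure of its own.

\subsection{Our Contribution}

We prove the main theorem of \cite{BK18}, for the same data structure, without this case analysis.

\begin{theorem}[{\cite[Theorem 1]{BK18}}]\label{main}
Let $K$ be a filtered simplicial complex of dimension $d$ with $\kappa$ critical simplices.
\begin{enumerate}
\item The CSD of $K$ occupies $\Ot(\kappa d)$ space.
\item Each of the following operations takes time $\Ot((\kappa d)^2)$ on it: testing whether a simplex belongs to $K$, is critical, or is maximal; finding the filtration value of a simplex, of its facets, or of its cofaces of codimension~1; insertion, lazy insertion, removal, elementary collapse, and edge contraction.
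\end{enumerate}
\end{theorem}

The list contains every operation analyzed in \cite{BK18}, and edge contraction in addition.

At a high level, we never work out how an update affects a particular stored simplex. We write down a possibly redundant list of simplices and values that generates the new filtration, and we prune it. Pruning $\ell$ entries by pairwise comparison takes time $\Ot(\ell^2d)$, and it finds the critical and the maximal simplices together.

Only the removal of a simplex $\sigma$ needs a further idea. The obvious generating list can have $\kappa(d+1)$ entries, and pruning it would cost $\Ot(\kappa^2d^3)$, which is too much by a factor of $d$. However, a simplex that misses two vertices of $\sigma$ is unaffected by the removal, and a simplex that misses only the vertex $v$ is affected exactly as if $v$ had been removed (Lemma~\ref{split}). So it is enough to prune $d+2$ lists of length $\kappa$.

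The proof is in Sections~\ref{prelim}--\ref{ops}, and it uses no outside result other than sorting and balanced search trees. Section~\ref{performance}, which the theorem does not need, shows that the same two lemmas also yield the finer, local bounds of \cite{BK18}, up to logarithmic factors.

\paragraph{Earlier work.}
The data structure, the view of a filtered complex as a monotone function on sets, and Lemma~\ref{gen}(a) are due to \cite{BK18}. Replacing a coface $\tau$ of $\sigma$ by the sets $\tau\setminus\{v\}$, $v\in\sigma$, is done in both \cite{BKT17} and \cite{BK18}. If one ignores the filtration and takes complements, this is one step of Berge's generate-and-minimize algorithm for hypergraph transversals \cite{Ber89} (see the survey \cite{GV17}). It is known that the new candidates in such a step need not be compared with one another (see, e.g., \cite[Algorithm 2.1]{Son20}), and Lemma~\ref{split} is a filtered relative of that fact. Our pruning routine is the naive method for finding the extremal sets of a family \cite{YJ93}. What we contribute is the reduction of all updates to this routine within the time bound of Theorem~\ref{main}.

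\section{Preliminaries}\label{prelim}

Vertices are labeled by integers in $[n]=\{1,\dots,n\}$. The letters $\alpha,\beta,\sigma,\tau$ denote non-empty subsets of $[n]$, stored as sorted lists, and $\min\emptyset=\infty$. A \emph{filtration} is a function $f$ from these sets to $\{0,\dots,t\}\cup\{\infty\}$ such that $f(\alpha)\le f(\beta)$ whenever $\alpha\subseteq\beta$. Its complex is $K=\{\alpha: f(\alpha)<\infty\}$. The \emph{cofaces} of $\alpha$ are the simplices of $K$ that contain it. We put
\[
f^+(\alpha)=\min_{w\notin\alpha}f(\alpha\cup\{w\}),
\]
and call the pair $(f(\alpha),f^+(\alpha))$ the \emph{status} of $\alpha$. By monotonicity, $f^+(\alpha)$ is the least value of a proper coface of $\alpha$. Thus $\alpha$ is a \emph{critical} simplex of $K$ if and only if $f(\alpha)<f^+(\alpha)$, and it is a \emph{maximal} simplex of $K$ if and only if $f(\alpha)<f^+(\alpha)=\infty$.

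\paragraph{Notations.}
In cost bounds, $\kappa$ is the number of critical simplices before the operation, and $d$ bounds the dimension of $K$ and of the simplex given as argument. Both are taken to be at least~$1$. The notation $\Ot$ hides factors polylogarithmic in $n$, $t$ and $\kappa$.

\subsection{Generating Lists}

A \emph{record} is a pair $(\tau,h)$ with $h\in\{0,\dots,t\}$. A list $L$ of records \emph{generates} $f$ if, for all $\alpha$,
\begin{equation}\label{val}
f(\alpha)=\min\{h:(\tau,h)\in L,\ \alpha\subseteq\tau\}.
\end{equation}

\begin{lemma}\label{gen}
Let $f$ be a filtration.
\begin{enumerate}
\item[(a)] The records $(\tau,f(\tau))$ with $\tau$ critical generate $f$.
\item[(b)] If $L$ generates $f$, then $L$ contains all these records, and for all $\alpha$,
\begin{equation}\label{next}
f^+(\alpha)=\min\{h:(\tau,h)\in L,\ \alpha\subsetneq\tau\}.
\end{equation}
\end{enumerate}
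\end{lemma}

\begin{proof}
(a) Monotonicity gives ``$\le$'' in \eqref{val}, which settles the case $f(\alpha)=\infty$. If $\alpha\in K$, a largest $\tau\supseteq\alpha$ with $f(\tau)=f(\alpha)$ is critical and gives equality.

(b) We have $\alpha\subsetneq\tau$ if and only if $\alpha\cup\{w\}\subseteq\tau$ for some $w\notin\alpha$, so \eqref{next} follows from \eqref{val}. If $\alpha$ is critical, the minimum in \eqref{val} is smaller than the one in \eqref{next}, so it is attained with $\tau=\alpha$.
\end{proof}

\section{Critical Simplex Diagram}

\subsection{Construction}

We recall the definition from \cite{BK18}. The critical simplices of each value are numbered consecutively, and a critical simplex $\tau$ receives the \emph{label} consisting of $f(\tau)$ and its number. There is an array $A_i$ for each vertex $i$ of $K$. The simplex $\tau$ has one node, carrying its label, in each $A_i$ with $i\in\tau$. These nodes are linked into a star centered at the node of the smallest vertex. The nodes of maximal simplices form a subarray $A_i^\star$. Both $A_i^\star$ and $A_i\setminus A_i^\star$ are kept in balanced search trees, ordered first by value and then by number. We reach the arrays through a search tree on the vertices of $K$.

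The diagram thus encodes the list of records in Lemma~\ref{gen}(a), with a \emph{mark} on each maximal simplex.

\subsection{Size of the Critical Simplex Diagram}

There are at most $\kappa(d+1)$ nodes. The numbers of links, arrays and search tree cells are at most proportional to the number of nodes. Each of these items holds a constant number of vertex names, labels and pointers. The size is therefore $\Ot(\kappa d)$, which proves the first part of Theorem~\ref{main}.

\subsection{Operations on the Critical Simplex Diagram}\label{ops}

\subsubsection{Elementary Operations}

\paragraph{Reading and writing.}
To \emph{read} the diagram, we traverse the arrays and sort the pairs (label, vertex). This yields its list of records in time $\Ot(\kappa d)$. To \emph{write} a list of $\ell$ records, some of them marked, we sort them by value, number them, and insert their stars into an empty diagram. This takes time $\Ot(\ell d)$.

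\paragraph{Pruning.}
Given a list $L$ that generates a filtration, one pass over $L$ evaluates \eqref{val} and \eqref{next}. This gives the status of any one set in time $\Ot(|L|d)$. The routine $\Prune(L)$ computes the status of each distinct set occurring in $L$. It returns the critical ones with their values, marking those that are maximal. By Lemma~\ref{gen}(b), no critical simplex is missed, so writing $\Prune(L)$ produces the CSD of the filtration. The routine takes time $\Ot(|L|^2d)$.

\medskip
Every operation below starts by reading the diagram into a list $L$ of length $\kappa$. By Lemma~\ref{gen}(a), $L$ generates $f$.

\subsubsection{Static Operations}

The status of $\sigma$ gives its filtration value, and tells whether it belongs to $K$, is critical, or is maximal.\footnote{The criticality test printed in the arXiv version of \cite{BK18} requires $\sigma$ to lie in only one stored simplex. This rejects critical simplices that are not maximal, such as the triangle $[134]$ in the running example there. The test $f(\sigma)<f^+(\sigma)$ handles them.} This costs $\Ot(\kappa d)$. Doing the same for each facet of $\sigma$ costs $\Ot(\kappa d^2)$.

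For the cofaces of codimension 1, we form the pairs $(w,h)$ with $(\tau,h)\in L$, $\sigma\subseteq\tau$ and $w\in\tau\setminus\sigma$, and we sort them. By \eqref{val}, these cofaces are the sets $\sigma\cup\{w\}$ for which $w$ occurs, and the value of each is the least $h$ paired with $w$. This costs $\Ot(\kappa d)$.

\subsubsection{Dynamic Operations}

\paragraph{Insertion.}
Inserting $\sigma$ with value $h$ replaces $f(\alpha)$ by $\min\{f(\alpha),h\}$ for all $\alpha\subseteq\sigma$. By \eqref{val}, the new filtration is generated by $L$ with $(\sigma,h)$ appended. We prune this list and write the result, in time $\Ot(\kappa^2d)$. A \emph{lazy} insertion is the same without the pruning.

\paragraph{Removal.}
Removing $\sigma$ and its cofaces produces the filtration $f_\sigma$ that equals $\infty$ on the sets containing $\sigma$ and equals $f$ elsewhere. For a single vertex $v$ we write $f_v$. This filtration is generated by the list
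\[
L_v=\big((\tau\setminus\{v\},h):(\tau,h)\in L,\ \tau\ne\{v\}\big),
\]
because $\alpha\subseteq\tau\setminus\{v\}$ if and only if $\alpha\subseteq\tau$ and $v\notin\alpha$. The general case reduces to this one.

\begin{lemma}\label{split}
If $|\sigma\setminus\alpha|\ge2$, then $\alpha$ has the same status for $f_\sigma$ as for $f$. If $\sigma\setminus\alpha=\{v\}$, then $\alpha$ has the same status for $f_\sigma$ as for $f_v$.
\end{lemma}

\begin{proof}
The status of $\alpha$ depends only on the values of $\alpha$ and of the sets $\alpha\cup\{w\}$. In the first case, none of these sets contains $\sigma$. In the second case, such a set contains $\sigma$ if and only if it contains $v$.
\end{proof}

A set containing $\sigma$ is not critical for $f_\sigma$, and every other set falls under exactly one case of the lemma. Hence the critical records of $f_\sigma$, with their correct marks and without repetition, are
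\begin{itemize}
\item the records $(\alpha,h)$ of $\Prune(L)$ with $|\sigma\setminus\alpha|\ge2$, and
\item for each $v\in\sigma$, the records $(\alpha,h)$ of $\Prune(L_v)$ with $\sigma\setminus\alpha=\{v\}$.
\end{itemize}
We prune at most $d+2$ lists of length at most $\kappa$, in total time $\Ot(\kappa^2d^2)$. We then write at most $(d+2)\kappa$ records, in time $\Ot(\kappa d^2)$.

For example, let $L$ consist of $([12],0)$ and $([123],1)$, and let $\sigma=[23]$. Nothing is kept from $\Prune(L)$. From $\Prune(L_3)$ we keep $([12],0)$, which is now marked. From $\Prune(L_2)$ we keep the marked record $([13],1)$, and we drop $([1],0)$ because it misses both vertices of $\sigma$.

\paragraph{Elementary collapse.}
A pair $(\sigma,\tau)$ is \emph{free} if $\tau$ is the only proper coface of $\sigma$, and the collapse deletes both simplices. A coface with two or more extra vertices contains two cofaces of codimension~1. So the pair is free if and only if the query for the cofaces of $\sigma$ of codimension~1 returns $\tau$ alone. In that case, the collapse is the removal of $\sigma$.

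\paragraph{Edge contraction.}
Let $\varphi$ send one endpoint of the edge to the other and fix all remaining vertices. The contracted filtration is $\beta\mapsto\min\{f(\alpha):\varphi(\alpha)=\beta\}$. We have $\beta\subseteq\varphi(\tau)$ if and only if $\beta=\varphi(\alpha)$ for some $\alpha\subseteq\tau$, so this filtration is generated by the records $(\varphi(\tau),h)$ with $(\tau,h)\in L$. We prune them and write the result, in time $\Ot(\kappa^2d)$.

\subsubsection{Summary}

Every operation takes time $\Ot((\kappa d)^2)$. Every update other than a lazy insertion ends with exactly the CSD of the new filtration, so the size bound continues to hold. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Performance of CSD}\label{performance}

We close with two further properties of CSD that are established in \cite{BK18}.

\subsubsection*{Redundant Records}

The algorithms above use only that $L$ generates $f$, and they never consult the stored marks. They therefore remain correct after $r$ lazy insertions, with $\kappa$ replaced by the number of stored records, which has grown by $r$. One call to $\Prune$ removes the redundancy.

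\subsubsection*{Local Bounds}

Let $\Psi=\max_i|A_i|$, $\Gamma_0=\max_i|A_i^\star|$ and $s=|\sigma|$. To get bounds in these parameters, we edit the diagram in place rather than rewrite it. We store the size of each star at its center, and we only require labels to be distinct, reusing those that are freed. A star can then be added, deleted, marked or unmarked in time nearly linear in its size. In particular, a lazy insertion costs $\Ot(s)$.

\begin{proposition}\label{local}
On a diagram without redundant records, the operations can be performed in place within the following bounds.
\begin{center}
\begin{tabular}{ll}
\toprule
Membership & $\Ot(s\Gamma_0)$\\
Status of $\sigma$, values of its facets, insertion & $\Ot(s\Psi)$\\
Values of the cofaces of codimension 1 & $\Ot(d\Psi)$\\
Elementary collapse & $\Ot(s^2\Psi)$\\
Removal & $\Ot(sd\Psi^2)$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

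Up to logarithmic factors, these are the bounds of \cite[Table 1]{BK18}, except that insertion is faster by a factor of $s$.

\begin{proof}
\emph{Queries.} Fix a vertex of $\alpha$. Every record containing $\alpha$ has a node in the array of that vertex, and $|\alpha|$ label look-ups tell which vertices of $\alpha$ a given record contains. Using the stored sizes, we thus evaluate \eqref{val} and \eqref{next} in time $\Ot(|\alpha|\Psi)$. The coface query needs only the at most $\Psi$ records found in this way, and membership needs only the marked records. Each facet of $\sigma$ contains one of the first two vertices of $\sigma$, so for the facets we scan these two arrays. The value of $\sigma\setminus\{v\}$ is the minimum of $f(\sigma)$ and the values of the records $\tau$ with $\sigma\setminus\tau=\{v\}$.

\emph{Insertion.} If $f(\sigma)\le h$, nothing changes. Otherwise the new status of $\sigma$ is $(h,f^+(\sigma))$, and we store $\sigma$ accordingly, replacing its old record if it has one. Sets not contained in $\sigma$ keep their status. For a proper face of $\sigma$, each entry of the status is replaced by its minimum with $h$. So no proper face becomes critical, and a stored one is deleted if its value is at least $h$ and unmarked otherwise. The stored faces are those whose stars lie entirely in the $s$ arrays of $\sigma$. We find them by counting labels, and they have at most $s\Psi$ nodes in total.

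\emph{Removal.} At most $\Psi$ records $(\tau,h)$ contain $\sigma$. Call the non-empty sets $\tau\setminus\{v\}$, for these records and $v\in\sigma$, \emph{candidates}. We claim that any other set $\alpha\not\supseteq\sigma$ keeps its status. Its value is unchanged and $f^+(\alpha)$ cannot decrease, so we may assume that a record $(\tau,h)$ attains the minimum in \eqref{next}. If $\sigma\not\subseteq\tau$, then $\tau$ survives. Otherwise, for any $v\in\sigma\setminus\alpha$, the candidate $\tau\setminus\{v\}$ survives and properly contains $\alpha$. Either way $\alpha$ keeps a proper coface of value at most $h$, which proves the claim.

By Lemma~\ref{split}, the new status of a candidate $\alpha=\tau\setminus\{v\}$ is its status for $f_v$. We compute it in time $\Ot(|\alpha|\Psi)$ from the old records containing $\alpha$, disregarding the vertex $v$. After doing so for all of the at most $s\Psi$ candidates, we delete the records containing $\sigma$ and store the candidates as their new status dictates.

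\emph{Collapse.} The pair $(\sigma,\tau)$ is free if and only if $|\tau|=s+1$ and $\tau$ is the only stored simplex properly containing $\sigma$. The removal of $\sigma$ then has at most $2s$ candidates, each with at most $s$ vertices.
\end{proof}

\section{Conclusion}

We derived the space and time bounds of the Critical Simplex Diagram from one pruning routine and one observation about removal. The same approach applies to any other update for which a short generating list can be written down. It would be interesting to know whether the quadratic dependence on $\kappa$ in the cost of removal can be avoided in space $\Ot(\kappa d)$.

\end{document}
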